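\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{proposition}{Proposition}
\newtheorem{example}[proposition]{Example}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[The gap between imprecise copulas and copulas]{The sharp order of the gap between an imprecise copula and the set of copulas}
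\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62H05, 60E05, 39B82}

\begin{abstract}
Omladi\v{c} and Stopar (Fuzzy Sets and Systems, \textbf{393} (2020), 96--112) showed that an imprecise copula $(A,B)$ need not contain a copula. We determine the order of magnitude of this failure. If $B-A\leqslant\eps$, then moving the two bounds apart by $\frac12\eps\log_2(2/\eps)$ each always captures a copula, while $(\frac1{16}-o(1))\eps\log_2(2/\eps)$ may be necessary. In every dimension $d\geqslant3$ the corresponding sharp order is $\eps^{2/d}$. These orders do not improve if, for a fixed $k$, the pair is required to agree with the envelopes of a set of copulas at every $k$ points. So no axioms that involve a bounded number of points and hold for all such envelopes can guarantee a copula between the bounds. The underlying result is a stability theorem: the largest distance to the set of copulas of a quasi-copula whose volumes are all at least $-\eps$ has order $\eps\log(2/\eps)$ for $d=2$ and $\eps^{2/d}$ for $d\geqslant3$.
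\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By Sklar's theorem, the dependence between the components of a random vector is described by a copula (see \cite{DuSe,Nels}). When this copula is only partly known, one works with a set of copulas and its pointwise envelopes. The envelopes are quasi-copulas, and they may give negative volume to some rectangles. Montes, Miranda, Pelessoni and Vicig \cite{MoMiPeVi} singled out four inequalities satisfied by every such pair of envelopes, and called any pair $(A,B)$ that satisfies them and the boundary conditions an \emph{imprecise copula} (cf.\ \cite{PeViMoMi}). Dibala et al.\ \cite{DiSaPlMeKl} expressed these inequalities through \emph{defects}, which record the most negative volumes of a quasi-copula.

Omladi\v{c} and Stopar \cite[Example 18]{OmSt} found an imprecise copula with no copula between its bounds. They also characterized the pairs of quasi-copulas that do enclose a copula, by a family of inequalities indexed by all finite unions of rectangles \cite[Theorem 17]{OmSt}; for further developments, including the multivariate case, see \cite{OmSt2,OmSt3}. Ko\v{s}ir and Perrone \cite{KoPe} studied the discrete imprecise copulas given by alternating sign matrices. Recently Ko\v{s}ir, Perrone and Stopar \cite[Proposition 7.2]{KoPeSt} constructed, for every $n\geqslant17$, a self-dual imprecise copula of this kind on the $n\times n$ mesh that contains no copula.

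These results show that a copula can be missed, but not by how much. One might still hope that an imprecise copula of width $\eps$ is always within a constant multiple of $\eps$ from a copula, or that a few more axioms would remove the examples. We show that both hopes fail, and we find the correct order of the error in every dimension. It is
\begin{equation}\label{eq:phi}
  \varphi_d(\eps)=\begin{cases}\eps\log_2(2/\eps),& d=2,\\ \eps^{2/d},& d\geqslant3,\end{cases}\qquad 0<\eps\leqslant1 .
\end{equation}
Up to constant factors, $\varphi_d(\eps)$ is the largest distance to the set of copulas of a $d$-variate quasi-copula with all volumes at least $-\eps$ (Theorem \ref{thm:stability}). This is a stability theorem in the sense of Hyers and Ulam \cite{HyUl}. The same order governs imprecise copulas of width $\eps$, even those that cannot be told from a pair of envelopes by inspecting a fixed number of points (Theorem \ref{thm:main}). We also obtain a sharp quantitative form of the result of \cite{KoPeSt} for large $n$ (Corollary \ref{cor:asm}).

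Several ideas come from elsewhere. Testing a pair of bounds against nonnegative combinations of rectangles is the method of \cite{OmSt}. Our upper bound for $d\geqslant3$ adapts the weighted median cuts, and the alternation of cutting and simplifying, from Chan's algorithm for Klee's measure problem \cite{Chan}. The bivariate lower bound uses the nonnegativity of the local discrepancy of the Hammersley point set, due to Gabai \cite{Gaba}; it is proved by positive association, as in \cite{GnKrOwPa}. The lower bound for $d\geqslant3$ was suggested by the arrangements of rods that force large binary space partitions \cite{PaYa}.

Section \ref{sec:local} fixes the notation and introduces local coherence. Section \ref{sec:upper} finds a copula near a quasi-copula of small defect, and Section \ref{sec:lower} constructs the extremal examples. The main results are stated and proved in Section \ref{sec:main}.

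\section{Local coherence on a mesh and on the unit cube}\label{sec:local}

Let $d\geqslant2$ and $\II=[0,1]$. A \emph{mesh} is a product $\Delta=\delta_1\times\cdots\times\delta_d$ of finite subsets of $\II$, each containing $0$ and $1$. The letter $\DD$ stands for a mesh or for $\II^d$. For $F:\DD\to\RR$ and a possibly degenerate box $R=\prod_i[a_i,b_i]$ with vertices in $\DD$, the \emph{volume} $V_F(R)$ is the usual alternating sum of the values of $F$ at the vertices. The \emph{boundary conditions} require that $F(\bx)=0$ if some $x_i=0$, and that $F(\bx)=x_i$ if all the other coordinates equal $1$. A function satisfying them is a \emph{copula} if all its volumes are nonnegative, and a \emph{quasi-copula} if it is nondecreasing and $1$-Lipschitz in each variable. On a mesh we add the adjective \emph{discrete}. Copulas, and pointwise infima and suprema of copulas, are quasi-copulas.

For a function $Q$ and a pair of functions $A\leqslant B$ on $\DD$ we define the \emph{defect}, the \emph{distance to copulas}, the \emph{width} and the \emph{gap} by
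\begin{gather*}
  \df(Q)=\sup_R\,\bigl(-V_Q(R)\bigr),\qquad \dist(Q)=\inf_C\|Q-C\|_\infty,\qquad w(A,B)=\|B-A\|_\infty,\\
  \gap(A,B)=\inf\{t\geqslant0\,;\ A-t\leqslant C\leqslant B+t\ \text{ for some }C\},
\end{gather*}
where $C$ runs over the copulas on $\DD$. The set of copulas is compact, so $\gap(A,B)=0$ exactly when a copula lies between $A$ and $B$. The definitions give at once
\begin{equation}\label{eq:gapdist}
  \dist(Q)-w(A,B)\leqslant\gap(A,B)\leqslant\dist(Q)\qquad\text{whenever }A\leqslant Q\leqslant B .
\end{equation}

For $d=2$, a pair $(A,B)$ satisfying the boundary conditions is an \emph{imprecise copula} if
\begin{description}
  \item[(IC1)] $A(\mathbf a)+B(\mathbf c)-A(\mathbf b)-A(\mathbf d)\geqslant0$,
  \item[(IC2)] $B(\mathbf a)+A(\mathbf c)-A(\mathbf b)-A(\mathbf d)\geqslant0$,
  \item[(IC3)] $B(\mathbf a)+B(\mathbf c)-B(\mathbf b)-A(\mathbf d)\geqslant0$,
  \item[(IC4)] $B(\mathbf a)+B(\mathbf c)-A(\mathbf b)-B(\mathbf d)\geqslant0$
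\end{description}
for every rectangle with corners $\mathbf a,\mathbf b,\mathbf c,\mathbf d$, listed counterclockwise from the southwest. Then $A\leqslant B$ are quasi-copulas \cite[Proposition 2]{MoMiPeVi}.

In any dimension, a pair is \emph{coherent} if it consists of the pointwise infimum and supremum of a nonempty set of copulas. We call $(A,B)$ \emph{$k$-locally coherent} if for every $S\subseteq\DD$ with $|S|\leqslant k$ and every $\bx\in S$ there are copulas $C^-,C^+$ on $\DD$ with
\[
  A\leqslant C^\pm\leqslant B\ \text{ on }S,\qquad C^-(\bx)=A(\bx),\qquad C^+(\bx)=B(\bx).
\]
Taking the envelopes of these copulas, we see that $(A,B)$ agrees with a coherent pair on each such $S$. It therefore satisfies \emph{every} condition on the values at no more than $k$ points that is satisfied by all coherent pairs. This frees us from choosing a particular definition of a multivariate imprecise copula.

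\begin{lemma}\label{lem:basic}
Let $(A,B)$ be $k$-locally coherent.
\begin{enumerate}[(a)]
  \item If $k\geqslant2$, then $A\leqslant B$ are quasi-copulas.
  \item If $d=2$ and $k\geqslant4$, then $(A,B)$ is an imprecise copula.
  \item If $k\geqslant2^d$, then $\df(A)\leqslant2^{d-1}w(A,B)$.
\end{enumerate}
Moreover, every bivariate imprecise copula satisfies $\df(A)\leqslant w(A,B)$.
\end{lemma}

\begin{proof}
Each condition in the definition of a quasi-copula involves at most two points, which gives (a). For (b), let $S$ consist of the corners of a rectangle $R$, and choose a copula $C$ between the bounds on $S$ with, respectively, $C(\mathbf a)=A(\mathbf a)$, $C(\mathbf c)=A(\mathbf c)$, $C(\mathbf b)=B(\mathbf b)$ or $C(\mathbf d)=B(\mathbf d)$. The left-hand side of the corresponding inequality is at least $V_C(R)\geqslant0$. For (c), a copula $C$ between the bounds at the vertices of $R$ satisfies $0\leqslant V_C(R)\leqslant V_A(R)+2^{d-1}w(A,B)$. The last claim follows from (IC1).
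\end{proof}

To pass from a mesh to the cube we write multilinear interpolation as random rounding. Let $0<u<1$. If $s<s'$ are consecutive points of $\delta_i$ and $t\in[s,s']$, put $\rho_i^u(t)=s'$ when $t>s+u(s'-s)$, and $\rho_i^u(t)=s$ otherwise. The map $\rho_i^u:\II\to\delta_i$ is nondecreasing and fixes $\delta_i$. Let $U_1,\dots,U_d$ be independent and uniform on $(0,1)$, and put $\rho(\bx)=(\rho_i^{U_i}(x_i))_{i}$, so that $\EE\rho(\bx)=\bx$. The multilinear interpolation of $F:\Delta\to\RR$ is $F^{\ML}(\bx)=\EE F(\rho(\bx))$. Each volume of $F\circ\rho$ is a volume of $F$. Hence $\df(F^{\ML})\leqslant\df(F)$, and $F^{\ML}$ is a copula whenever $F$ is a discrete copula.

\begin{lemma}\label{lem:ML}
If $(A,B)$ is $k$-locally coherent on $\Delta$, then $(A^{\ML},B^{\ML})$ is $k$-locally coherent on $\II^d$.
\end{lemma}

\begin{proof}
Let $\bx\in S\subseteq\II^d$ with $|S|\leqslant k$. The restriction $\rho|_S$ takes finitely many values. For each of them choose a discrete copula $C_\rho$ that lies between $A$ and $B$ on $\rho(S)$ and equals $B$ at $\rho(\bx)$. Put $C^+(\mathbf z)=\EE\, C_\rho(\rho(\mathbf z))$. Every $C_\rho\circ\rho$ has nonnegative volumes, and so does $C^+$. The boundary conditions follow from $\EE\rho(\mathbf z)=\mathbf z$ and the fact that $\rho$ fixes coordinates equal to $0$ or $1$. Taking expectations gives $A^{\ML}\leqslant C^+\leqslant B^{\ML}$ on $S$ and $C^+(\bx)=B^{\ML}(\bx)$. The copula $C^-$ is obtained in the same way.
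\end{proof}

\section{Copulas near a quasi-copula of small defect}\label{sec:upper}

In the bivariate case a nearby copula can be built explicitly, one vertical section at a time. Each step uses the classical infimum formula for extending Lipschitz functions.

\begin{proposition}\label{prop:upper2}
If $Q$ is a quasi-copula on $\II^2$ and $\df(Q)\leqslant\eps$, where $0<\eps\leqslant1$, then $\dist(Q)\leqslant\frac12\varphi_2(\eps)$.
\end{proposition}

\begin{proof}
By induction on $m$ we construct a function $G$ on $\{i2^{-m}\,;\,0\leqslant i\leqslant2^m\}\times\II$ such that $G$ satisfies the boundary conditions, $G(b,\cdot)-G(a,\cdot)$ is nondecreasing for $a<b$, and $|G-Q|\leqslant m\eps/2$. For $m=0$ take $G=Q$.

Suppose $G$ is given for some $m$. Let $a<b$ be consecutive abscissas and $c=(a+b)/2$. Put
\[
  \mu=G(b,\cdot)-G(a,\cdot),\qquad f=Q(c,\cdot)-G(a,\cdot),\qquad \ell(y,y')=\max\{\mu(y')-\mu(y),0\}.
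\]
Let $r(y)=(m+1)\eps/2$ for $0<y<1$, and $r(0)=r(1)=0$. We claim that
\begin{equation}\label{eq:lip}
  f(y')-f(y)\leqslant\ell(y,y')+r(y)+r(y')\qquad\text{for all }y,y'\in\II .
\end{equation}
Indeed, with $E=G-Q$, the left-hand side equals
\begin{alignat*}{2}
  &-V_Q([a,c]\times[y',y])+E(a,y)-E(a,y')&\qquad&\text{if }y'\leqslant y,\\
  &\mu(y')-\mu(y)-V_Q([c,b]\times[y,y'])+E(b,y)-E(b,y')&&\text{if }y<y'.
\end{alignat*}
The volumes are at least $-\eps$, and they are nonnegative if $y$ or $y'$ lies in $\{0,1\}$, since $Q$ is a quasi-copula. Also $|E|\leqslant m\eps/2$, and $E$ vanishes at the ordinates $0$ and $1$. This proves \eqref{eq:lip}.

Define $h(y')=\inf_y\{f(y)+r(y)+\ell(y,y')\}$. By \eqref{eq:lip} and the choice $y=y'$ we have $|h-f|\leqslant r$. Since $\ell$ satisfies the triangle inequality, $h(y')-h(y)\leqslant\ell(y,y')$ for all $y,y'$. This means that $h$ and $\mu-h$ are both nondecreasing. So $G(c,\cdot)=G(a,\cdot)+h$ completes the induction step.

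Interpolating $G$ linearly in the first variable gives a copula $C$. On an interval of length $2^{-m}$, a nondecreasing $1$-Lipschitz function differs from its chord by at most $2^{-m}/4$. Hence $\|C-Q\|_\infty\leqslant m\eps/2+2^{-m}/4$. For $m=\lfloor\log_2(1/\eps)\rfloor$ this is at most $(m+1)\eps/2\leqslant\frac12\varphi_2(\eps)$.
\end{proof}

In higher dimensions we argue by duality. Let $[n]=\{1,\dots,n\}$. A \emph{block} is a product $\Gamma=I_1\times\cdots\times I_d$ of nonempty intervals of integers. For arrays $g,\nu:[n]^d\to\RR$ we write $\nu(\Gamma)=\sum_{\bj\in\Gamma}\nu(\bj)$ and $\langle g,\nu\rangle=\sum_\bj g(\bj)\nu(\bj)$. For $\bp\in[n]^d$ let $O_\bp=\{\bj\in[n]^d\,;\,\bj\leqslant\bp\}$. On functions on a block $\Gamma\subseteq[n]^d$ we use the norm
\[
  \|h\|_\Gamma=\min\Bigl\{\sum_\bp|\sigma_\bp|\,;\ h=\sum_\bp\sigma_\bp\one_{O_\bp}\text{ on }\Gamma\Bigr\},
\]
omitting the subscript if $\Gamma=[n]^d$. Let $\be_i$ be the $i$th unit vector, and let $\var(b)$ be the sum of $|b(t+1)-b(t)|$ for a function $b$ on an interval of integers. The norm has the following properties.
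\begin{description}
  \item[(N1)] $\max|h|\leqslant\|h\|_\Gamma$, with equality for constants. Restriction to a smaller block does not increase the norm.
  \item[(N2)] $\sum_{t}\max_{\bj\in\Gamma,\,j_i=t}|h(\bj+\be_i)-h(\bj)|\leqslant\|h\|_\Gamma$, where $t$ runs over $I_i\setminus\{\max I_i\}$.
  \item[(N3)] If $h(\bj)=b(j_i)$ and $b(\max I_i)=0$, then $\|h\|_\Gamma\leqslant\var(b)$.
\end{description}
Property (N1) is clear. For (N2), only the $\bp$ with $p_i=t$ contribute to the $t$th term. For (N3), write $b$ as the sum of its jumps. We call a function on $\Gamma$ \emph{additive} if it is a sum of functions of one coordinate each.

\begin{lemma}\label{lem:additive}
Let $\nu\geqslant-\eps$ on all blocks. If $a\geqslant0$ is additive on $\Gamma$, then $\sum_{\bj\in\Gamma}a(\bj)\nu(\bj)\geqslant-(d+1)\eps\|a\|_\Gamma$.
\end{lemma}

\begin{proof}
Write $a(\bj)=\min a+\sum_ia_i(j_i)$ with $\min a_i=0$, and $a_i=\int_0^\infty\one_{\{a_i>s\}}\,ds$. The set $\{a_i>s\}$ is a proper subset of $I_i$. So the number of its maximal subintervals is at most the number of pairs $\{t,t+1\}\subseteq I_i$ that it separates. The integral of the latter number over $s$ is $\var(a_i)$. Thus $a$ is a nonnegative combination of indicators of blocks, of total weight at most $\min a+\sum_i\var(a_i)$. By (N1) and (N2) this is at most $(d+1)\|a\|_\Gamma$.
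\end{proof}

The next lemma strips a large additive part from a function while keeping it nonnegative.

\begin{lemma}\label{lem:trim}
Let $h\geqslant0$ and $r$ be functions on $\Gamma$ with $h-r$ additive. Then there is $h'$ such that $0\leqslant h'\leqslant h$, $h-h'$ is additive, and $\|h'\|_\Gamma\leqslant2(d+1)\|r\|_\Gamma$.
\end{lemma}

\begin{proof}
For $i=1,\dots,d$ in turn, subtract from the current function its minimum on each slice $\{j_i=t\}$. The result $h'$ satisfies $0\leqslant h'\leqslant h$, and $h-h'$ is additive. Zeros are never destroyed, so $h'$ has a zero in every slice of every direction. Write
\[
  h'(\bj)=r(\bj)+\sum_ib_i(j_i)+c,\qquad b_i(\max I_i)=0 .
\]
If $\bj$ is a zero of $h'$ with $j_i=t<\max I_i$, then
\[
  0\leqslant h'(\bj+\be_i)-h'(\bj)=r(\bj+\be_i)-r(\bj)+b_i(t+1)-b_i(t).
\]
At a zero in the slice $\{j_i=t+1\}$ we get an inequality in the opposite direction. Therefore $|b_i(t+1)-b_i(t)|\leqslant\max_{j_i=t}|r(\bj+\be_i)-r(\bj)|$, and $\var(b_i)\leqslant\|r\|_\Gamma$ by (N2). By (N3), $\|h'-c\|_\Gamma\leqslant(d+1)\|r\|_\Gamma$. Since $h'$ has a zero, (N1) gives the same bound for $|c|$.
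\end{proof}

\begin{proposition}\label{prop:dual}
There is a constant $K_d$, depending only on $d$, with the following property. If $0<\eps\leqslant1$, $\nu([n]^d)=1$, and $\nu(\Gamma)\geqslant-\eps$ for every block $\Gamma\subseteq[n]^d$, then
\[
  \langle g,\nu\rangle\geqslant-K_d\,\varphi_d(\eps)\|g\|\qquad\text{for all }g\geqslant0 .
\]
\end{proposition}

\begin{proof}
Write $g=\sum_\bp\sigma_\bp\one_{O_\bp}$ with $\sum_\bp|\sigma_\bp|=\|g\|$. Say that $\bp$ \emph{splits} $\Gamma=\prod I_i$ in direction $i$ if $p_i,p_i+1\in I_i$. Let $w_{il}(\Gamma)$ be the sum of $|\sigma_\bp|$ over the $\bp$ that split $\Gamma$ in both directions $i$ and $l$. Let $r_\Gamma$ be the sum of $\sigma_\bp\one_{O_\bp}$ over the $\bp$ that split $\Gamma$ in at least two directions. Each remaining term depends on at most one coordinate on $\Gamma$. Hence
\begin{equation}\label{eq:r}
  g-r_\Gamma\text{ is additive on }\Gamma,\qquad\|r_\Gamma\|_\Gamma\leqslant\sum_{i<l}w_{il}(\Gamma).
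\end{equation}

\emph{Step 1: cutting, as in \cite{Chan}.} For $t\geqslant0$ let $\theta_t(i)\in\{0,\dots,d-1\}$ be congruent to $i-1-t$ modulo $d$, and put
\[
  \lambda_t(i)=2^{\theta_t(i)/d},\qquad\Phi_t(\Gamma)=\sum_{i<l}\lambda_t(i)\lambda_t(l)\,w_{il}(\Gamma).
\]
We construct partitions $\mathcal P_t$ of $[n]^d$ into at most $2^t$ blocks, starting with $\mathcal P_0=\{[n]^d\}$. Let $\Gamma\in\mathcal P_t$, and let $i$ be the direction with $\theta_t(i)=0$. Let $\Psi$ be the part of $\Phi_t(\Gamma)$ that comes from the pairs of directions containing $i$. It is a sum of nonnegative contributions of points $\bp$ that split $\Gamma$ in direction $i$.

If $|I_i|=1$, then $\Psi=0$ and we leave $\Gamma$ uncut. Otherwise choose a weighted median $\tau$, with $\tau,\tau+1\in I_i$, such that the points with $p_i<\tau$ contribute at most $\Psi/2$, and so do those with $p_i>\tau$. Cut $\Gamma$ in direction $i$ between $\tau$ and $\tau+1$. For each resulting block $\Gamma'$, the pairs containing $i$ contribute at most $\Psi/2$ to $\Phi_t(\Gamma')$, and the other pairs at most $\Phi_t(\Gamma)-\Psi$. Now $\lambda_{t+1}(i)=2\cdot2^{-1/d}\lambda_t(i)$, while $\lambda_{t+1}(l)=2^{-1/d}\lambda_t(l)$ for $l\ne i$. It follows that
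\[
  \Phi_{t+1}(\Gamma')\leqslant2^{-2/d}\,\Phi_t(\Gamma).
\]
Since $1\leqslant\lambda_t<2$, we have $\Phi_0([n]^d)\leqslant2d^2\|g\|$, and \eqref{eq:r} gives
\begin{equation}\label{eq:rsmall}
  \|r_\Gamma\|_\Gamma\leqslant2d^2\,2^{-2t/d}\|g\|\qquad\text{for }\Gamma\in\mathcal P_t .
\end{equation}

\emph{Step 2: stripping.} Put $M_t=4d^2(d+1)2^{-2t/d}\|g\|$. We construct $g=g_0\geqslant g_1\geqslant\cdots\geqslant0$ such that, on each $\Gamma\in\mathcal P_t$, the function $g_t-g$ is additive and $\|g_t\|_\Gamma\leqslant M_t$. Given $g_t$ and $\Gamma'\in\mathcal P_{t+1}$, the function $g_t-r_{\Gamma'}$ is additive on $\Gamma'$ by \eqref{eq:r}. Lemma \ref{lem:trim} and \eqref{eq:rsmall} then supply $g_{t+1}$ on $\Gamma'$. On each such $\Gamma'$ the difference $g_t-g_{t+1}$ is nonnegative and additive, with norm at most $2M_t$. By Lemma \ref{lem:additive},
\begin{equation}\label{eq:level}
  \langle g_t-g_{t+1},\nu\rangle\geqslant-4(d+1)\,\eps\,2^tM_t .
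\end{equation}

\emph{Step 3: the remainder.} Let $s=\lfloor\log_2(1/\eps)\rfloor$ and $\Gamma\in\mathcal P_s$. The set $\Gamma\cap O_\bp$ is empty or a block, and $\Gamma\setminus O_\bp$ is a disjoint union of at most $d$ blocks. Thus $-\eps\leqslant\nu(\Gamma\cap O_\bp)\leqslant\nu(\Gamma)+d\eps$. As $\nu(\Gamma)+d\eps\geqslant\eps$, we get $|\nu(\Gamma\cap O_\bp)|\leqslant\nu(\Gamma)+d\eps$. Consequently
\[
  |\langle g_s,\nu\rangle|\leqslant M_s\sum_{\Gamma\in\mathcal P_s}\bigl(\nu(\Gamma)+d\eps\bigr)\leqslant(d+1)M_s .
\]
Together with \eqref{eq:level} this gives
\[
  \langle g,\nu\rangle\geqslant-16d^2(d+1)^2\|g\|\Bigl(\eps\sum_{t=0}^{s-1}2^{t(1-2/d)}+2^{-2s/d}\Bigr).
\]
For $d=2$ the bracket is at most $\eps(s+2)\leqslant2\varphi_2(\eps)$. For $d\geqslant3$ the sum is geometric, and the bracket is at most a constant times $\eps^{2/d}$.
\end{proof}

\begin{proposition}\label{prop:upper}
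If $Q$ is a quasi-copula on $\II^d$ and $\df(Q)\leqslant\eps$, where $0<\eps\leqslant1$, then $\dist(Q)\leqslant2(d+1)K_d\,\varphi_d(\eps)$.
\end{proposition}

\begin{proof}
Let $\nu(\bj)$ be the $Q$-volume of the cell $\prod_i[(j_i-1)/n,j_i/n]$. Then $\nu(O_\bp)=Q(\bp/n)$, and Proposition \ref{prop:dual} applies to $\nu$. Let $\pi$ run over the probability vectors on $[n]^d$. By the minimax theorem,
\[
  \min_\pi\max_\bp|\pi(O_\bp)-\nu(O_\bp)|=\max_{\|f\|\leqslant1}\min_\pi\langle f,\pi-\nu\rangle=\max_{\|f\|\leqslant1}\bigl(-\langle f-\min f,\nu\rangle\bigr).
\]
Since $f-\min f$ is nonnegative and has norm at most $2$, this is at most $\eta=2K_d\varphi_d(\eps)$.

Spread an optimal $\pi$ uniformly over the cells, and let $H$ be the resulting distribution function. Then $|H-Q|\leqslant\eta$ at the points $\bp/n$. As $H$ is monotone and $Q$ is $1$-Lipschitz in each variable, $\|H-Q\|_\infty\leqslant\eta+d/n$. The margins $H_i$ are piecewise linear, so $|H_i(t)-t|\leqslant\eta$ on $\II$. By Sklar's theorem, $H(\bx)=C(H_1(x_1),\dots,H_d(x_d))$ for a copula $C$, and hence $\|C-H\|_\infty\leqslant d\eta$. Letting $n\to\infty$ finishes the proof.
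\end{proof}

\section{Locally coherent pairs far from every copula}\label{sec:lower}

Our examples start from two arrays on $[n]^d$: a signed mass $\nu$, and a test function $g\geqslant0$ for which $\langle g,\nu\rangle$ is very negative. We extend $g$ by zero to $\ZZ^d$ and put
\[
  \partial g(\bp)=\sum_{\omega\in\{0,1\}^d}(-1)^{\omega_1+\cdots+\omega_d}g(\bp+\omega),\qquad\mathcal V(g)=\sum_{\bp\in\ZZ^d}|\partial g(\bp)|.
\]
Thus $\mathcal V(g)$ is the Vitali variation of $g$. The function $\partial g$ is supported in $J=\{0,\dots,n\}^d$, and $g(\bj)=\sum_{\bp\geqslant\bj}\partial g(\bp)$ by telescoping. The next proposition surrounds $\nu$ by a frame of positive mass.

\begin{proposition}\label{prop:frame}
Let $k\geqslant2$. Let $\nu,g:[n]^d\to\RR$ be such that $\nu(\Gamma)\geqslant-1$ for all blocks, $g\geqslant0$, and $g\not\equiv0$. For every real number
\[
  T\geqslant\nu([n]^d)+6k^d\bigl((n+2)^d-n^d\bigr)
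\]
there are a $k$-locally coherent pair $(A,B)$ and a quasi-copula $Q$ on $\II^d$ such that
\[
  A\leqslant Q\leqslant B,\qquad w(A,B)=\frac{6k^d}{T},\qquad\df(Q)\leqslant\frac1T,\qquad\dist(Q)\geqslant\frac{-\langle g,\nu\rangle}{T\,\mathcal V(g)} .
\]
\end{proposition}

\begin{proof}
Call the elements of $\{0,\dots,n+1\}^d$ \emph{cells}. Those in $[n]^d$ form the \emph{core}, and the others form the \emph{frame}. Extend $\nu$ to the frame by a constant $\Lambda\geqslant6k^d$, chosen so that the total mass is $T$. Every block that meets the frame has mass at least $\Lambda-1>0$. In particular, the numbers $x_i(t)=\nu(\{j_i\leqslant t\})/T$, for $t=-1,\dots,n+1$, increase strictly from $0$ to $1$. They define a mesh $\Delta$, whose points we identify with their indices $\bp\in\{-1,\dots,n+1\}^d$. The cell $\bj$ is identified with the box $\prod_i[x_i(j_i-1),x_i(j_i)]$. Define on $\Delta$
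\[
  Q_0(\bp)=\frac{\nu(\{\bj\leqslant\bp\})}{T},\qquad A_0=Q_0-\frac{3k^d}{T}\one_J,\qquad B_0=Q_0+\frac{3k^d}{T}\one_J .
\]
These functions satisfy the boundary conditions, and $\df(Q_0)\leqslant1/T$. Let $Q,A,B$ be their multilinear interpolations. The claims on the width and the defect follow.

\emph{Distance.} Let $C$ be a copula, and let $\pi(\bj)\geqslant0$ be the $C$-volume of the cell $\bj$. Then
\[
  \mathcal V(g)\|C-Q\|_\infty\geqslant\sum_{\bp\in J}\partial g(\bp)\bigl(C(\bp)-Q_0(\bp)\bigr)=\sum_{\bj\in[n]^d}g(\bj)\Bigl(\pi(\bj)-\frac{\nu(\bj)}T\Bigr)\geqslant\frac{-\langle g,\nu\rangle}{T}.
\]

\emph{Local coherence.} It remains to show that $(A_0,B_0)$ is $k$-locally coherent. Then so is $(A,B)$ by Lemma \ref{lem:ML}, and $Q=(A+B)/2$ is a quasi-copula by Lemma \ref{lem:basic}(a).

For $\bq\in J$ and $\xi\in\{-1,1\}^d$, let $\chi_{\bq,\xi}$ be the indicator, on $\Delta$, of
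\[
  \{\bp\in J\,;\ \xi_i(p_i-q_i)\geqslant0\text{ for all }i\}.
\]
It is a product of functions $u_i$ of one variable. The nonzero increments $u_i(t)-u_i(t-1)$ are $+1$ at $t=q_i$ and $-1$ at $t=n+1$ if $\xi_i=1$. They are $+1$ at $t=0$ and $-1$ at $t=q_i+1$ if $\xi_i=-1$. So $\chi_{\bq,\xi}$ gives every cell the volume $0$ or $\pm1$. At most one core cell has nonzero volume, and this volume is $\prod_i\xi_i$. If $\bq\in[n]^d$ and $\xi=(1,\dots,1)$, then the core cell $\bq$ has volume $1$.

Let $\bq\in S\subseteq\Delta$ with $|S|\leqslant k$, and let $\Delta'$ be the smallest mesh containing $S$. The elementary boxes of $\Delta'$ are blocks of cells, and fewer than $k^d$ of them lie inside the core. Pick one cell $\bq'$ in each of the latter, and let $E_0$ be the sum of the corresponding functions $\chi_{\bq',(1,\dots,1)}$. Then $0\leqslant E_0\leqslant k^d$.

Fix $s\in\{-1,1\}$. If $\bq\notin J$, put $E=E_0$. If $\bq\in J$, put
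\[
  E=E_0+s\,\alpha P,\qquad P=2^{1-d}\sum_{\xi\,:\,\prod\xi_i=s}\chi_{\bq,\xi},\qquad\alpha=3k^d-sE_0(\bq)\in[2k^d,4k^d].
\]
Here $P(\bq)=1$. Also $0\leqslant P(\bp)\leqslant\frac12$ for $\bp\neq\bq$, because a coordinate with $p_i\ne q_i$ prescribes $\xi_i$, which excludes half of the sign patterns in the sum. So in both cases
\begin{equation}\label{eq:E}
  |E|\leqslant3k^d\one_J,\qquad E(\bq)=3sk^d\one_J(\bq).
\end{equation}

The function $E$ gives nonnegative volume to every core cell, volume at least $1$ to every picked cell, and volume at least $-5k^d$ to every frame cell. Consider the volume of an elementary box of $\Delta'$ with respect to $TQ_0+E$. If the box lies inside the core, this volume is at least $-1+1=0$. Otherwise it is at least $-1+\Lambda-5k^d\geqslant0$. Hence $Q_0+E/T$ is a discrete copula on $\Delta'$. Interpolate it multilinearly from $\Delta'$ and restrict the result to $\Delta$. By \eqref{eq:E}, this discrete copula lies between $A_0$ and $B_0$ on $S$. At $\bq$ it equals $B_0$ if $s=1$, and $A_0$ if $s=-1$.
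\end{proof}

We now choose the arrays. In the bivariate case $g$ compares the Hammersley point set with its mirror image.

\begin{example}\label{ex:two}
Let $d=2$, $m\geqslant2$, $N=2^m$ and $n=N-1$. There are arrays $\nu,g$ as in Proposition \ref{prop:frame} with
\[
  \nu([n]^2)\leqslant2mN,\qquad\langle g,\nu\rangle=-\frac m8,\qquad\mathcal V(g)\leqslant2 .
\]
\end{example}

\begin{proof}
Let $\beta_0,\dots,\beta_{m-1}$ be independent fair bits, and put
\[
  X=\sum_t\beta_t2^t,\qquad Y=\sum_t\beta_t2^{m-1-t},\qquad Y'=N-1-Y .
\]
Each of these is uniform on $\{0,\dots,N-1\}$. For $i,j\in\ZZ$ define
\[
  g(i,j)=\PP(X<i,\,Y<j)-\PP(X<i,\,Y'<j).
\]
This vanishes outside $[n]^2$. We have $\partial g(i,j)=\PP(X=i,Y=j)-\PP(X=i,Y'=j)$, so $\mathcal V(g)\leqslant2$. By Harris' inequality \cite{Harr}, two decreasing events in independent bits are nonnegatively correlated, and a decreasing and an increasing event are nonpositively correlated. The events $\{X<i\}$ and $\{Y<j\}$ are decreasing, and $\{Y'<j\}$ is increasing. So for $i,j\in[n]$ the first term of $g(i,j)$ is at least $ij/N^2$ and the second is at most $ij/N^2$. Thus $g\geqslant0$. Moreover,
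\[
  \sum_{i,j\in[n]}g(i,j)=\EE\bigl[(N-1-X)(Y'-Y)\bigr]=2\operatorname{Cov}(X,Y)=2m\cdot\frac{2^{m-1}}4=\frac{mN}4 .
\]

Let $Z$ be the set of $(i,j)\in[n]^2$ such that $2^a\mid i$ and $2^{m-a}\mid j$ for some $0\leqslant a\leqslant m$. Only $1\leqslant a\leqslant m-1$ can occur, so $|Z|\leqslant mN$. For such $(i,j)$, the event $\{X<i\}$ depends only on the bits $\beta_t$ with $t\geqslant a$. The events $\{Y<j\}$ and $\{Y'<j\}$ depend only on those with $t<a$. By independence, $g=0$ on $Z$. Define
\[
  \nu=2\cdot\one_Z-\frac1{2N}.
\]
Then $\nu([n]^2)\leqslant2mN$ and $\langle g,\nu\rangle=-m/8$.

Finally, consider a block $I_1\times I_2$ with $2^a\leqslant|I_1|<2^{a+1}$ and $2^b\leqslant|I_2|<2^{b+1}$. If $a+b<m$, it has fewer than $2N$ cells, so its mass exceeds $-1$. Otherwise choose $0\leqslant a'\leqslant a$ and $0\leqslant b'\leqslant b$ with $a'+b'=m$. The interval $I_1$ contains at least $\lfloor|I_1|2^{-a'}\rfloor\geqslant|I_1|2^{-a'-1}$ multiples of $2^{a'}$, and similarly for $I_2$. So the block contains at least $|I_1||I_2|/(4N)$ points of $Z$, and its mass is nonnegative.
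\end{proof}

\begin{example}\label{ex:high}
Let $d\geqslant3$, $m\geqslant1$ and $n=2m-1$. There are arrays $\nu,g$ as in Proposition \ref{prop:frame} with
\[
  \nu([n]^d)\leqslant dm^d,\qquad\langle g,\nu\rangle=-m^d,\qquad\mathcal V(g)\leqslant2^dd^2m^2 .
\]
\end{example}

\begin{proof}
Let $z_i(\bj)$ be $1$ if $j_i$ is even and $0$ otherwise, and let $z=\sum_iz_i$. Put $\nu=-1$ where $z=0$, $\nu=1$ where $z=1$, and $\nu=0$ elsewhere. The cells with $z=0$ are the $m^d$ vertices of a grid graph, and the cells with $z=1$ are the midpoints of its edges, of which there are at most $dm^d$. The vertices inside a block, if there are any, span a connected subgraph whose edge midpoints also lie in the block. A connected graph on $v$ vertices has at least $v-1$ edges, so every block has mass at least $-1$.

On $[n]^d$ define
\[
  g=(1-z)^2=1-\sum_iz_i+2\sum_{i<l}z_iz_l .
\]
Then $g\geqslant0$ and $\langle g,\nu\rangle=-m^d$. Each monomial is a product of $d$ functions of one variable, and $\mathcal V$ is multiplicative on such products. After extension by zero, a constant factor $1$ has variation $2$, and a factor $z_i$ has variation $2(m-1)$. Hence
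\[
  \mathcal V(g)\leqslant2^d\bigl(1+d(m-1)+d(d-1)(m-1)^2\bigr)\leqslant2^dd^2m^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lower}
Fix $d,k\geqslant2$. For every sufficiently large real $T$ there are a $k$-locally coherent pair $(A,B)$ and a quasi-copula $Q$ on $\II^d$ with $A\leqslant Q\leqslant B$, $w(A,B)=6k^d/T$, $\df(Q)\leqslant1/T$, and
\[
  \dist(Q)\geqslant\begin{cases}\bigl(\frac1{16}-o(1)\bigr)\,T^{-1}\log_2T,&d=2,\\[2pt] c\,T^{-2/d},&d\geqslant3.\end{cases}
\]
Here $c>0$ depends only on $d$ and $k$, and $o(1)$ refers to $T\to\infty$.
\end{corollary}

\begin{proof}
For $d=2$, use Example \ref{ex:two} with the largest $m$ such that $(2m+24k^2)2^m\leqslant T$. The frame has $4N$ cells, so Proposition \ref{prop:frame} applies and gives $\dist(Q)\geqslant m/(16T)$. Here $m=(1-o(1))\log_2T$.

For $d\geqslant3$, use Example \ref{ex:high} with the largest $m$ such that $(d+6(3k)^d)m^d\leqslant T$. The frame has at most $(3m)^d$ cells, so Proposition \ref{prop:frame} gives $\dist(Q)\geqslant m^{d-2}/(2^dd^2T)$. Here $m$ is at least a constant times $T^{1/d}$.
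\end{proof}

\section{The main results}\label{sec:main}

We can now answer three questions.
\begin{enumerate}[Q.I]
  \item How far from the set of copulas can a quasi-copula of small defect be?
  \item How large can the gap of an imprecise copula of given width be?
  \item Can further axioms on boundedly many points close this gap?
\end{enumerate}
Recall the function $\varphi_d$ from \eqref{eq:phi}, and note that $\varphi_d(\eps)/\eps\to\infty$ as $\eps\to0$.

\begin{theorem}\label{thm:stability}
Let $\omega_d(\eps)$ be the supremum of $\dist(Q)$ over all quasi-copulas $Q$ on $\II^d$ with $\df(Q)\leqslant\eps$. For every $d\geqslant2$ there are constants $c_d,C_d>0$ such that
\[
  c_d\,\varphi_d(\eps)\leqslant\omega_d(\eps)\leqslant C_d\,\varphi_d(\eps)\qquad\text{for all }0<\eps\leqslant1 .
\]
For $d=2$ one can take $C_2=\frac12$, and $\omega_2(\eps)\geqslant(\frac1{16}-o(1))\varphi_2(\eps)$ as $\eps\to0$.
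\end{theorem}

\begin{proof}
The upper bounds are Propositions \ref{prop:upper2} and \ref{prop:upper}. Corollary \ref{cor:lower}, with $k=2$ and $T=1/\eps$, gives the lower bounds for $\eps$ up to some $\eps_0>0$. On $[\eps_0,1]$ it suffices to decrease $c_d$, since $\omega_d$ is nondecreasing and $\varphi_d$ is bounded.
\end{proof}

For Q.II we recall two facts. For a bivariate quasi-copula $Q$, let $D_M^Q(\bx)\leqslant0$ be the infimum of the volumes of the rectangles, degenerate ones included, having $\bx$ as their southwest or northeast corner. Define $D_O^Q(\bx)$ in the same way with the other two corners, and put $Q_M=Q-D_M^Q$ and $Q_O=Q+D_O^Q$, as in \cite{DiSaPlMeKl}. An imprecise copula $(A,B)$ is \emph{self-dual} if $A_M=B$ and $B_O=A$. The first fact is that $(Q,Q_M)$ is an imprecise copula \cite[Theorem 7]{OmSt}. The second is that applying the two transformations alternately to an imprecise copula produces nested imprecise copulas, which converge to a self-dual one \cite[Proposition 10]{OmSt}. Both facts also hold on a mesh (see \cite[Section 3]{OmSt} and \cite[Section 2]{KoPe}).

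\begin{theorem}\label{thm:main}
Let $0<\eps\leqslant1$.
\begin{enumerate}[(a)]
  \item Every imprecise copula on $\II^2$ of width at most $\eps$ has gap at most $\frac12\eps\log_2(2/\eps)$. As $\eps\to0$, there are self-dual imprecise copulas of width at most $\eps$ and gap at least $(\frac1{16}-o(1))\,\eps\log_2(2/\eps)$.
  \item Let $d\geqslant2$ and $k\geqslant2^d$. The supremum of $\gap(A,B)$ over all $k$-locally coherent pairs on $\II^d$ of width at most $\eps$ lies between $c_{d,k}\,\varphi_d(\eps)$ and $C_d'\,\varphi_d(\eps)$. The positive constants depend only on their subscripts.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lem:basic} we have $\df(A)\leqslant\eps$. So \eqref{eq:gapdist} and Proposition \ref{prop:upper2} give $\gap(A,B)\leqslant\dist(A)\leqslant\frac12\varphi_2(\eps)$. For the lower bound, take $Q$ with $\df(Q)\leqslant\eps$ and $\dist(Q)\geqslant(\frac1{16}-o(1))\varphi_2(\eps)$. The imprecise copula $(Q,Q_M)$ has width at most $\eps$, and by \eqref{eq:gapdist} its gap is at least $\dist(Q)-\eps$. Passing to a self-dual imprecise copula inside it neither increases the width nor decreases the gap.

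(b) By Lemma \ref{lem:basic}, $A$ is a quasi-copula with $\df(A)\leqslant2^{d-1}\eps$. If $2^{d-1}\eps\leqslant1$, then
\[
  \gap(A,B)\leqslant\dist(A)\leqslant C_d\,\varphi_d(2^{d-1}\eps)\leqslant2^{d-1}C_d\,\varphi_d(\eps).
\]
For larger $\eps$ the trivial bound $\gap(A,B)\leqslant1$ suffices. For the lower bound apply Corollary \ref{cor:lower} with $T=6k^d/\eps$. Together with \eqref{eq:gapdist}, it gives for all small $\eps$ a $k$-locally coherent pair of width $\eps$ with
\[
  \gap(A,B)\geqslant c\,\varphi_d(\eps)-\eps\geqslant\tfrac c2\,\varphi_d(\eps),
\]
where $c>0$ depends only on $d$ and $k$. The remaining values of $\eps$ follow by monotonicity, as in Theorem \ref{thm:stability}.
\end{proof}

In particular, the answer to Q.III is negative in a strong sense.

\begin{corollary}\label{cor:axioms}
For all $d\geqslant2$, $k\geqslant2^d$ and $K>0$ there is a pair of quasi-copulas $A\leqslant B$ on $\II^d$ that agrees with a coherent pair on every set of $k$ points, although no copula $C$ satisfies
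\[
  A-K\,w(A,B)\leqslant C\leqslant B+K\,w(A,B).
\]
For $d=2$ this pair is an imprecise copula.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:main}(b) with $\eps$ so small that $c_{d,k}\varphi_d(\eps)>K\eps$, and Lemma \ref{lem:basic}.
\end{proof}

\textbf{Remark.} The criterion \cite[Theorem 17]{OmSt} says that a copula lies between bivariate quasi-copulas $A\leqslant B$ if and only if $L^{(A,B)}(R)\geqslant0$ for all formal finite unions $R$ of rectangles. Here $L^{(A,B)}(R)$ is the volume of $R$ computed with $B$ at the corners of positive multiplicity and with $A$ at those of negative multiplicity. For the pair in Corollary \ref{cor:axioms}, let $R$ be made of at most $k/4$ distinct rectangles, and take a copula $C$ lying between the bounds at their corners. Then $L^{(A,B)}(R)\geqslant V_C(R)\geqslant0$. So the criterion cannot be restricted to unions of a bounded number of rectangles.\medskip

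Finally, the logarithm is already present among alternating sign matrices. A discrete quasi-copula on $\{0,\frac1n,\dots,1\}^2$ has \emph{minimal range} if its values are multiples of $1/n$. These are the quasi-copulas that correspond to $n\times n$ alternating sign matrices (see \cite{KoPe,KoPeSt}).

\begin{corollary}\label{cor:asm}
For all large $n$ there is a self-dual discrete imprecise copula on $\{0,\frac1n,\dots,1\}^2$, with both bounds of minimal range, of width at most $2/n$ and gap at least
\[
  \Bigl(\frac1{16}-o(1)\Bigr)\frac{\log_2n}{n}.
\]
No discrete imprecise copula on this mesh of width at most $2/n$ has gap larger than $(\log_2n)/n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:stability} there is a quasi-copula $Q$ with $\df(Q)\leqslant1/n$ and $\dist(Q)\geqslant(\frac1{16}-o(1))(\log_2n)/n$. On the mesh put $P=\lfloor nQ\rfloor/n$. The increments of $nQ$ between neighboring points lie in $[0,1]$, so those of $nP$ lie in $\{0,1\}$. Thus $P$ is a discrete quasi-copula of minimal range. The volumes of $nP$ are integers greater than $-3$, so $(P,P_M)$ has width at most $2/n$.

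The two transformations preserve multiples of $1/n$. Hence the nested iteration that starts at $(P,P_M)$ becomes stationary at a self-dual pair $(A,B)$ of minimal range. If a discrete copula $C$ satisfies $A-t\leqslant C\leqslant B+t$, then $|C-Q|\leqslant t+3/n$ on the mesh. By the Lipschitz property, $\|C^{\ML}-Q\|_\infty\leqslant t+5/n$. Therefore $\gap(A,B)\geqslant\dist(Q)-5/n$.

For the last claim, let $(A,B)$ be any discrete imprecise copula of width at most $2/n$. Then $A^{\ML}$ is a quasi-copula \cite[Proposition 4]{OmSt} of defect at most $2/n$. Apply Proposition \ref{prop:upper2} to it, and restrict the resulting copula to the mesh.
\end{proof}

\section*{Conclusion}

The phenomenon found in \cite{OmSt} has a definite size. In the worst case the gap of an imprecise copula exceeds its width by a logarithmic factor in dimension two, and by the factor $\eps^{2/d-1}$ in dimension $d\geqslant3$. Axioms on boundedly many points that are valid for coherent pairs can change only the constants. On the positive side, a narrow imprecise copula is always close to a copula, and in the bivariate case Proposition \ref{prop:upper2} constructs one.

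We have determined the orders, but not the best constants. In particular, we do not know whether $\omega_2(\eps)/\varphi_2(\eps)$ converges as $\eps\to0$; its limit points lie in $[\frac1{16},\frac12]$. Nor have we found the optimal dependence on $k$ in Theorem \ref{thm:main}(b).

\end{document}
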